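\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{lemma}{section}
\numberwithin{corollary}{section}
\numberwithin{proposition}{section}
\numberwithin{definition}{section}

\def \R {\mathbb{R}}
\def \K {\mathbb{K}}
\def \N {\mathcal{N}}
\def \I {\mathcal{I}}
\def \eps {\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\LIM}{LIM}

\begin{document}

\title[The isomorphic absolutely minimal extension problem]{The isomorphic absolutely minimal\\ Lipschitz extension problem}
\author{Claude}
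\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Naor and Sheffield. If Lipschitz maps from subsets of $X$ into $Z$ extend with the loss of a factor $K$, then they have extensions satisfying $\Lip(u,U)\leq(1+\eps)K\Lip(u,\partial U)$ in every open set $U$ disjoint from the data. We prove this for all pairs of Banach spaces, and for every length space $X$ when $Z$ is a proper space, a dual Banach space or a Hadamard space. The constant is optimal up to $\eps$.

\bigskip

\noindent \textbf{AMS Subject Classifications MSC 2020:} 54C20, 46B80, 51F30, 49J45.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with Lipschitz extensions that are nearly optimal in every region at once, in situations where no extension preserves the Lipschitz constant. Most extension theorems are of this kind: they are \textit{isomorphic}, meaning that a constant factor is lost. One would like to choose the extension so that, in each subdomain, it is as good as the one the theorem would produce from the values on the boundary of that subdomain. The difficulty is that a repair made in one subdomain changes the boundary values of those that overlap it, and the losses may accumulate.

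To be precise, let $X$ be a length space, $Y\subset X$ a non-empty closed set, $Z$ a metric space and $f:Y\rightarrow Z$ a Lipschitz map. An \textit{extension} of $f$ is a Lipschitz map $u:X\rightarrow Z$ that agrees with $f$ on $Y$. Given $K\geq1$, the problem is to find an extension such that
\begin{equation}\label{P}\tag{$P_K$}
\Lip(u,U)\leq K\Lip(u,\partial U)\quad\textrm{for every open set } U\subset X\setminus Y.
\end{equation}
Here
$$
\Lip(u,E):=\sup_{x,y\in E,\ x\neq y}\frac{d(u(x),u(y))}{d(x,y)},
$$
with the value $0$ if $E$ has fewer than two points. We compare \eqref{P} with the following classical property.

\begin{definition}\label{d1.1}
The pair $(X,Z)$ has the $K$-extension property if every Lipschitz map $g$ from a non-empty set $E\subset X$ into $Z$ extends to $X$ with Lipschitz constant at most $K\Lip(g,E)$.
\end{definition}

Every solution of \eqref{P} satisfies $\Lip(u,X)\leq K\Lip(f,Y)$, by Lemma \ref{l2.1} below. For complete $Z$, the $K$-extension property is therefore necessary for \eqref{P} to be solvable for all data.

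Solutions of $(P_1)$ are the absolutely minimal Lipschitz extensions of Aronsson \cite{A67}. For $Z=\R$ they are the infinity harmonic functions (see \cite{J93} for $X=\R^n$ and \cite{M99, PSSW09} for length spaces). Naor and Sheffield \cite{NS12} treated tree-valued maps, and Sheffield and Smart \cite{SS12} studied Euclidean targets, on finite graphs and for smooth maps. Hirn and Le Gruyer \cite{HL14} obtained an approximate version on compact domains, with an additive error and a restricted family of sets $U$, assuming that extension is possible without loss. In \cite[Section 1.4]{NS12}, Naor and Sheffield formulated \eqref{P} and asked whether isomorphic extension theorems, such as those of \cite{B92, JL84, JLS86, K07, LPS00, LN05, L64, MP84, NPSS06}, have counterparts of this form. They described the subject as wide open, noting that such theorems cannot be proved one point at a time. We know of no earlier result on this question, apart from what the isometric ones give after a bi-Lipschitz change of the metric.

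We show that the necessary condition is essentially sufficient. If $(X,Z)$ has the $K$-extension property, then $(P_{(1+\eps)K})$ is solvable, for all data and every $\eps>0$, in each of the following cases:
\begin{itemize}
\item $X$ is any length space, and $Z$ is a proper space, a dual Banach space or a Hadamard space;
\item $X$ is any normed space and $Z$ is any Banach space.
\end{itemize}
In the second case it is enough that maps defined on subsets of $Y$ can be extended, so theorems whose constant depends on $Y$ are covered too. We do not treat an arbitrary complete target over an arbitrary length space.

Our first method bears some resemblance to the work of Teymurazyan and Urbano \cite{TU17}. They minimize a Lipschitz constant under a constraint on the volume of an unknown set, by penalizing that volume and letting $p\rightarrow\infty$ in the $p$-Dirichlet energy. Here the roles of the two quantities are reversed. Fix the slopes $t_k=(1+\eps)^{-k}t_0$. The $p$-energy then resembles a sum of volume penalties,
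$$
\sum_{k\geq1}t_k^p\,|\{|\nabla u|>t_k\}|,
$$
in which, as $p\rightarrow\infty$, each term outweighs all the later ones. This heuristic, which is not used in the proofs, corresponds to a sequence of free boundary problems: make the region with slope at most $t_1$ as large as possible, then the one with slope at most $t_2$, and so on. No loss accumulates, since a repair at the level $t_k$ respects all the earlier constraints. Ordering slopes from the top down is the idea behind the tight extensions of \cite{SS12}, and behind a variant due to Jensen that is recorded there. What makes it work in any length space is that, with $\eps>0$ fixed, the slopes form a sequence. For general Banach targets there is no compactness and we use a different argument, based on Whitney's example \cite{W35} and on Nash's corrugations \cite{N54}.

\bigskip

The plan is the following. Section \ref{S2} collects the gluing and compactness tools. In Section \ref{S3} we solve the free boundary problems (Proposition \ref{p3.1}) and obtain the result for length spaces (Theorem \ref{t3.1}). In Section \ref{S4} we perturb a map near a segment, so that it is strongly stretched on every boundary that separates the endpoints (Proposition \ref{p4.1}). This is iterated in Section \ref{S5} to give the result for normed spaces (Theorem \ref{t5.2}). In Section \ref{S6} the two methods are combined to remove $\eps$ for separable normed domains and dual targets (Theorem \ref{t6.1}). Section \ref{S7} contains the absolutely minimal versions of the classical theorems (Corollary \ref{c7.1} and Theorem \ref{t7.1}).

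\section{Preliminaries}\label{S2}

In this section and the next, $X$ is a length space. For an open set $G\subset X$, let $S(u,G)$ be the least $t\in[0,\infty]$ such that
\begin{equation}\label{2.1}
d\big(u(\gamma(0)),u(\gamma(1))\big)\leq t\length(\gamma)
\end{equation}
for all rectifiable paths $\gamma:[0,1]\rightarrow G$. Thus $S(u,G)\leq\Lip(u,G)$ and $S(u,X)=\Lip(u,X)$. The components $W$ of $G$ are open, they satisfy $\partial W\subset\partial G$, and $S(u,G)=\sup_WS(u,W)$.

\begin{lemma}\label{l2.1}
Let $G,U\subset X$ be open.
\begin{itemize}
\item[(1)] If $u$ is continuous on $\overline U$, then
$$
\Lip(u,U)=\Lip(u,\overline U)=\max\{S(u,U),\Lip(u,\partial U)\}.
$$
\item[(2)] If $u,v$ are continuous on $X$ and agree outside $U$, then
$$
S(v,G\cup U)\leq\max\{S(u,G),S(v,U)\}.
$$
\item[(3)] If $u$ is $t$-Lipschitz on $X\setminus G$ and on the closure of each component of $G$, then it is $t$-Lipschitz on $X$.
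\end{itemize}
\end{lemma}

\begin{proof}
By continuity, \eqref{2.1} with $t=S(u,U)$ also holds for paths that lie in $U$ except for their endpoints.

Let $t$ be the maximum in (1), and take a rectifiable path joining two points of $U$. If it leaves $U$, cut it at its first and last points outside $U$, which belong to $\partial U$. Each of the three pieces satisfies \eqref{2.1}, and so does the whole path. Minimizing the length gives $\Lip(u,U)\leq t$. The remaining inequalities are clear.

For (2), a path in $G\cup U$ splits into finitely many pieces, each lying in $U$ or in $G$. Only pieces that leave $U$ need attention. Cut such a piece at its first and last points outside $U$. There $v=u$, so the middle part is controlled by $S(u,G)$, and the other two parts by $S(v,U)$.

For (3), cut a path at its first and last points outside $G$, if there are any. The initial and final pieces each reduce to a point or lie in the closure of one component.
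\end{proof}

The compactness we need is that $Z$ be a $1$-Lipschitz retract of its ultrapowers. A condition of this type was used in \cite{GW20} for the Plateau problem.

\begin{definition}\label{d2.1}
The space $Z$ admits limits if, for every ultrafilter $\omega$ on a set $J$, one can assign a point $\LIM z_j\in Z$ to each bounded family $(z_j)_{j\in J}$ in $Z$, in such a way that a constant family is assigned its value and
$$
d(\LIM z_j,\LIM z_j')\leq\lim_\omega d(z_j,z_j').
$$
\end{definition}

Proper spaces admit limits: take the limit along $\omega$. So do dual Banach spaces, using the weak* limit, and hence all Banach spaces that are $1$-complemented in their bidual. A Hadamard space, that is, a complete $\mathrm{CAT}(0)$ space, is a complete convex subset of its ultrapower, which is again $\mathrm{CAT}(0)$. It admits limits because the nearest point projection is $1$-Lipschitz (see \cite[Proposition II.2.4]{BH99}).

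\begin{lemma}\label{l2.2}
Let $Z$ admit limits, let $J$ be a non-empty totally ordered set, and let $(u_j)_{j\in J}$ be maps from a metric space into $Z$, with uniformly bounded Lipschitz constants and a common value at some point. There is a map $u$ such that
$$
d(u(x),u(y))\leq\limsup_j d(u_j(x),u_j(y))\quad\textrm{for all } x,y,
$$
and such that $u(x)=z$ whenever $u_j(x)=z$ for all large $j$.
\end{lemma}

\begin{proof}
Take an ultrafilter containing all the sets $\{j\,|\,j\geq j_0\}$, and put $u(x):=\LIM u_j(x)$.
\end{proof}

We call $u$ a \textit{limit} of the family $(u_j)$.

\section{A sequence of free boundary problems}\label{S3}

We now set up the problems announced in the introduction. Assume that $Z$ admits limits and that $f$ has an extension $u_0$. Fix $\eps>0$ and put
$$
t_k:=(1+\eps)^{-k}\Lip(u_0,X),\quad k\geq0.
$$
Let $G_0:=X$ and let $\K_0$ be the set of $t_0$-Lipschitz extensions of $f$. Once $\K_{k-1}$ is defined, we look for an open set $G_k\subset X$ that is maximal, for inclusion, among the open sets $G$ such that
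\begin{equation}\label{F}\tag{$F_k$}
S(u,G)\leq t_k\quad\textrm{for some } u\in\K_{k-1}.
\end{equation}
We choose one such set and define
$$
\K_k:=\{u\in\K_{k-1}\,|\,S(u,G_k)\leq t_k\}.
$$
Note that only the set is fixed at each step, while the map remains free.

\begin{proposition}\label{p3.1}
The sets $G_k$ exist for all $k$, and $\K_\infty:=\bigcap_k\K_k$ is not empty.
\end{proposition}

\begin{proof}
Each class $\K_k$ is defined by the values on $Y$ and by upper bounds on distances $d(u(x),u(y))$. Hence it contains the limits of any family that eventually belongs to it.

Suppose $\K_{k-1}\neq\emptyset$. The empty set satisfies \eqref{F}. Let $\mathcal C$ be a non-empty chain of open sets satisfying \eqref{F}, with corresponding maps $(u_G)_{G\in\mathcal C}$, and let $u\in\K_{k-1}$ be a limit of this family. A path in $\bigcup\mathcal C$ is compact, so it lies in all large $G\in\mathcal C$. Therefore $S(u,\bigcup\mathcal C)\leq t_k$. Zorn's lemma provides $G_k$, and $\K_k\neq\emptyset$.

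Finally, a limit of a sequence $u_k\in\K_k$ belongs to $\K_\infty$.
\end{proof}

The first assertion of the next theorem does not require any extension property.

\begin{theorem}\label{t3.1}
Let $X$ be a length space, let $Z$ admit limits and let $\eps>0$. If $f$ has an extension, then it has an extension $u$ such that
\begin{equation}\label{3.1}
\Lip(u,U)\leq(1+\eps)\Lip(v,U)
\end{equation}
for every open set $U\subset X\setminus Y$ and every continuous $v:X\rightarrow Z$ that agrees with $u$ outside $U$.

In particular, if $(X,Z)$ has the $K$-extension property, then $(P_{(1+\eps)K})$ has a solution for all $Y$ and $f$.
\end{theorem}

\begin{proof}
Take $u\in\K_\infty$, and let $U$ and $v$ be as in the statement. We claim that, for every $k\geq0$,
\begin{equation}\label{3.2}
S(v,U)\leq t_k\quad\Longrightarrow\quad S(u,U)\leq t_k.
\end{equation}
This is clear for $k=0$. If $k\geq1$ and $S(v,U)\leq t_k$, then Lemma \ref{l2.1}(2) gives
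$$
S(v,G_j\cup U)\leq\max\{t_j,t_k\}=t_j,\quad 0\leq j\leq k.
$$
Since $v=f$ on $Y$, it follows that $v\in\K_{k-1}$ and that $G_k\cup U$ satisfies \eqref{F}. By maximality $U\subset G_k$, which proves \eqref{3.2}.

If $S(v,U)>t_0$, then $S(u,U)\leq S(v,U)$. If $S(v,U)=0$, then $S(u,U)=0$ by \eqref{3.2}. Otherwise $t_{k+1}<S(v,U)\leq t_k$ for some $k$, and \eqref{3.2} applies with that $k$. In all cases
$$
S(u,U)\leq(1+\eps)S(v,U).
$$
As $u=v$ on $\partial U$, Lemma \ref{l2.1}(1) yields \eqref{3.1}.

Assume now the $K$-extension property, and let $U\neq\emptyset$. Then $\partial U\neq\emptyset$, because $X$ is connected. Extend $u|_{\partial U}$ to a map $g$ with $\Lip(g,X)\leq K\Lip(u,\partial U)$, and apply \eqref{3.1} to the map equal to $g$ in $U$ and to $u$ elsewhere.
\end{proof}

\section{Perturbations along a segment}\label{S4}

In this section $X$ is a real normed space and $Z$ is a real Banach space, both of dimension at least two. We write $\N_r(A)$ for the open $r$-neighborhood of a set $A$, and
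$$
\ell_u(x):=\inf_{r>0}\Lip(u,B_r(x))
$$
for the slope of $u$ at $x$. The slope is upper semicontinuous, and $S(u,G)=\sup_G\ell_u$ for open $G$. This number equals $\Lip(u,G)$ when $G$ is convex. If $u$, $v$ and $\chi$ are locally Lipschitz, with $0\leq\chi\leq1$, then
\begin{equation}\label{4.1}
\ell_{(1-\chi)u+\chi v}\leq(1-\chi)\ell_u+\chi\ell_v+\ell_\chi\|u-v\|.
\end{equation}

Fix a segment $I=[a,b]$ with $a\neq b$, numbers $\delta,L>0$, and a map $u:\N_\delta(I)\rightarrow Z$ such that
$$
M:=\Lip(u,\N_\delta(I))<L.
$$
A map $\tilde u:\N_\delta(I)\rightarrow Z$ is called \textit{admissible} if
$$
\tilde u=u\ \textrm{ outside }\N_{\delta/2}(I),\qquad\Lip(\tilde u,\N_\delta(I))<L,\qquad\sup\|\tilde u-u\|<\delta.
$$
After a translation, $a=0$ and $b=le_1$, with $\|e_1\|=1$ and $l>0$. Choose $\xi\in X^*$ with $\|\xi\|=\xi(e_1)=1$, a unit vector $e_2\in\ker\xi$, and a bounded linear projection $P$ of $X$ onto the plane $E$ spanned by $e_1$ and $e_2$.

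We begin with a standard logarithmic cut-off.

\begin{lemma}\label{l4.1}
Let $u_1$ be admissible and let $A\subset\N_{\delta/2}(I)$ be compact. Let $v$ be defined near $A$, with $\sup\ell_v<L$ and $v=u_1$ on $A$. Then some admissible map agrees with $v$ near $A$.
\end{lemma}

\begin{proof}
Let $M'<L$ bound the slopes of $u_1$ and $v$, and set $d_A:=\dist(\cdot,A)$. Take $\rho>0$ such that $\N_{2\rho}(A)$ lies in $\N_{\delta/2}(I)$ and in the domain of $v$. In this set $\|v-u_1\|\leq2M'd_A$. For $\kappa>0$, the function
$$
\chi:=\min\{1,\kappa\log^+(\rho/d_A)\}
$$
equals $1$ near $A$, vanishes outside $\N_\rho(A)$, and satisfies $\ell_\chi\leq\kappa/d_A$. By \eqref{4.1}, the map $(1-\chi)u_1+\chi v$ has slope at most $M'(1+2\kappa)$. It differs from $u_1$ by at most $2M'\rho$, so it is admissible for small $\kappa$ and $\rho$.
\end{proof}

Next we make the slope small along a curve from $a$ to $b$. As in \cite{W35}, this is possible because the curve may be very long.

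\begin{lemma}\label{l4.2}
For every $\eta\in(0,L)$, there are an admissible map $u_1$ and an arc $\Gamma\subset E\cap\N_{\delta/2}(I)$, joining $a$ to $b$, such that $\ell_{u_1}\leq\eta$ in a neighborhood of $\Gamma$ in $X$.
\end{lemma}

\begin{proof}
Put $h(\sigma):=u(\sigma e_1)$ for $-\delta<\sigma<l+\delta$. The map $h\circ\xi$ is $M$-Lipschitz and agrees with $u$ on $I$. By Lemma \ref{l4.1}, there is an admissible map $u'$ equal to $h\circ\xi$ in $\N_{3\rho}(I)$, for some $\rho\in(0,\delta/6)$.

For $\theta\in(0,1)$ and $\nu\geq1$, let
$$
q(\sigma):=\int_0^\sigma\mathbf 1_{\{|\cos\nu y|\geq\theta\}}\,dy.
$$
This function is $1$-Lipschitz, $q(\sigma)$ lies between $0$ and $\sigma$, and $|q(\sigma)-\sigma|\leq\theta(|\sigma|+\pi)$. Take a $\rho^{-1}$-Lipschitz cut-off $\chi$, equal to $1$ in $\N_\rho(I)$ and to $0$ outside $\N_{2\rho}(I)$, and set
$$
u'':=(1-\chi)u'+\chi\,h\circ q\circ\xi.
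$$
In $\N_{3\rho}(I)$ we have
$$
\|u''-u'\|\leq M\theta(l+\delta+\pi),\qquad\ell_{u''}\leq M+\frac{M\theta(l+\delta+\pi)}{\rho}.
$$
We fix $\theta$ so small that $u''$ is admissible for every $\nu\geq1$.

Let $\nu$ be a multiple of $\pi/l$, and let $\Gamma$ be the part with $0\leq\sigma\leq l$ of the sinusoid
$$
\sigma\mapsto\sigma e_1+\frac\rho2\sin(\nu\sigma)e_2.
$$
Then $\Gamma\subset\N_\rho(I)$ and $u''=h(q(\sigma))$ on $\Gamma$. Give $E$ the Euclidean structure in which $e_1,e_2$ are orthonormal. Where $q'\neq0$, the sinusoid has speed at least $\rho\nu\theta/2$. Hence $h(q(\sigma))$ is $2M/(\rho\nu\theta)$-Lipschitz as a function of arclength.

For $p\in E$ near $\Gamma$, let $\sigma(p)$ be the parameter of the nearest point of the sinusoid. In a thin enough neighborhood of $\Gamma$, the arclength coordinate of that point is a smooth function of $p$ with gradient of length at most $2$. So $v(x):=h(q(\sigma(Px)))$ is defined near $\Gamma$ in $X$, agrees with $u''$ on $\Gamma$, and satisfies
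$$
\ell_v\leq\frac{CM}{\rho\nu\theta},
$$
with $C$ independent of $\nu$. Choose $\nu$ so that this is at most $\eta$, and apply Lemma \ref{l4.1} to $u''$, $\Gamma$ and $v$.
\end{proof}

We use the room gained near $\Gamma$ to stretch a whole family of arcs. Let $Q:=[-1,1]^2$, with coordinates $(t,\tau)$, and let
$$
\Sigma:=\{(t,\tau)\in Q\,|\,t=1\ \textrm{ or }\ |\tau|=1\}
$$
be the union of three of its sides.

\begin{lemma}\label{l4.3}
For every $s\in(0,L)$, there are an admissible map $\tilde u$, a number $d_0>0$ and a smooth embedding $\gamma:Q\rightarrow\N_{\delta/2}(I)$, with $\gamma(0,0)=a$ and $\gamma(\Sigma)\subset B_\delta(b)$, such that
\begin{equation}\label{4.2}
\|\tilde u(\gamma(t,\tau))-\tilde u(\gamma(t,\tau'))\|>s\,\|\gamma(t,\tau)-\gamma(t,\tau')\|
\end{equation}
whenever $(t,\tau),(t,\tau')\in Q$ and $0<|\tau-\tau'|\leq d_0$.
\end{lemma}

\begin{proof}
Fix $L'\in(s,L)$ and then $\eta>0$ such that
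\begin{equation}\label{4.3}
L'(1+2\eta)+\eta<L,\qquad L'(1-3\eta)-\eta>s.
\end{equation}
Take $u_1$ and $\Gamma$ from Lemma \ref{l4.2}, and an open set $V$, with $\Gamma\subset V\subset\N_{\delta/2}(I)$, in which $\ell_{u_1}\leq\eta$. The construction has three steps.

\medskip

\textsc{Step 1.} We define $\gamma$. Let $D$ be the component of $V\cap E$ containing $\Gamma$. Choose an affine bijection $R:\R^2\rightarrow E$ with $R(Q)\subset D\cap B_\delta(b)$ and $a\notin R(Q)$. The planar open set $D\setminus R(\Sigma)$ is connected. Hence there is a diffeomorphism $\Phi$ of $E$ that sends $R(0,0)$ to $a$ and is the identity outside a compact subset of $D\setminus R(\Sigma)$. Put $\gamma:=\Phi\circ R$ and $T:=\gamma(Q)\subset D$.

\medskip

\textsc{Step 2.} We construct a phase function. The Hahn--Banach theorem and a finite partition of unity give a smooth map $\lambda$, from a neighborhood of $Q$ into a finite-dimensional subspace of $X^*$, such that
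$$
\|\lambda\|\leq1,\qquad\lambda(\partial_\tau\gamma)\geq(1-\eta)\|\partial_\tau\gamma\|.
$$
Let $\beta\in C_c^\infty(\R^2)$ be equal to $-\lambda(\partial_t\gamma)/\lambda(\partial_\tau\gamma)$ near $Q$. Let $w(t,\tau)$ be the value at time $0$ of the solution of $d\tau/dt=\beta(t,\tau)$ passing through $(t,\tau)$. Then $w$ is smooth, $\partial_\tau w>0$ and $\partial_tw+\beta\,\partial_\tau w=0$. With $\mu:=\partial_\tau w/\lambda(\partial_\tau\gamma)>0$, we obtain
\begin{equation}\label{4.4}
\partial_tw=\mu\,\lambda(\partial_t\gamma),\qquad\partial_\tau w=\mu\,\lambda(\partial_\tau\gamma)\quad\textrm{near } Q.
\end{equation}
We regard $w$, $\mu$ and $\lambda$ as functions of $x\in X$, near $T$, by evaluating them at $\gamma^{-1}(Px)$. The function
$$
\phi(x):=w(x)+\mu(x)\,\lambda(x)(x-Px)
$$
is of class $C^1$. At a point $x\in T$ we have $x=Px$, so \eqref{4.4} gives
$$
D\phi(x)y=\mu\,\lambda(Py)+\mu\,\lambda(y-Py)=\mu\,\lambda(y),\quad y\in X.
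$$
Since $T$ is compact, there is $\rho>0$ such that $\N_{2\rho}(T)\subset V$ and such that, in this set, $\|D\phi\|\leq(1+\eta)\mu$ and both $1/\mu$ and its derivative are bounded.

\medskip

\textsc{Step 3.} We add a corrugation. Since $\dim Z\geq2$, there is a periodic $C^1$ curve $c:\R\rightarrow Z$ with $\|c'\|\equiv1$, for instance an ellipse parametrized by arclength. Let $\chi$ be a Lipschitz cut-off, equal to $1$ near $T$ and to $0$ outside $\N_\rho(T)$. For $r>0$, set
$$
\psi:=\chi\,\frac r\mu\,c\Big(\frac\phi r\Big),\qquad\tilde u:=u_1+L'\psi.
$$
As $r\rightarrow0$, we have $\sup\|\psi\|=O(r)$ and $\ell_\psi\leq1+\eta+O(r)$. Moreover, uniformly in $Q$,
$$
\partial_\tau(\psi\circ\gamma)=\lambda(\partial_\tau\gamma)\,c'\Big(\frac wr\Big)+O(r).
$$
By \eqref{4.3}, we may fix $r$ so small that $\tilde u$ is admissible and $\|\partial_\tau(\psi\circ\gamma)\|\geq(1-2\eta)\|\partial_\tau\gamma\|$ in $Q$.

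Both derivatives are uniformly continuous in $Q$, and $\partial_\tau\gamma$ does not vanish. So, if $d_0$ is small, the points $x=\gamma(t,\tau)$ and $x'=\gamma(t,\tau')$ with $|\tau-\tau'|\leq d_0$ satisfy
$$
\|\psi(x)-\psi(x')\|\geq(1-3\eta)\|x-x'\|,\qquad[x,x']\subset V.
$$
The inclusion gives $\|u_1(x)-u_1(x')\|\leq\eta\|x-x'\|$, and \eqref{4.2} follows from \eqref{4.3}.
\end{proof}

A set that separates the center of $Q$ from $\Sigma$ has to turn back somewhere. The next lemma makes this precise.

\begin{lemma}\label{l4.4}
Let $F\subset Q\setminus\{(0,0)\}$ be a compact set that meets every path in $Q$ from $(0,0)$ to $\Sigma$. For every $d_0>0$, it contains points $(t,\tau)$ and $(t,\tau')$ with $0<|\tau-\tau'|\leq d_0$.
\end{lemma}

\begin{proof}
Let $O$ be the component of $Q\setminus F$ containing $(0,0)$. It is relatively open and path connected, so $O\cap\Sigma=\emptyset$. Also $\overline O\setminus O\subset F$. Let $t_*$ be the supremum of the first coordinate on $O$. It is not attained, because $O$ is relatively open and misses the side $\{t=1\}$.

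Take $t_j\rightarrow t_*$ such that the slice $\{\tau\,|\,(t_j,\tau)\in O\}$ is not empty. The slice is an open subset of $(-1,1)$. Let $(\tau_j,\tau_j')$ be one of its components, so that $(t_j,\tau_j)$ and $(t_j,\tau_j')$ belong to $F$. If $\tau_j'-\tau_j\leq d_0$ for some $j$, we are done. Otherwise a subsequence of these intervals converges to an interval $J$ of length at least $d_0$, and $\{t_*\}\times J\subset\overline O\setminus O\subset F$.
\end{proof}

We can now prove the result of this section. Its stability under uniform perturbations comes from the Hausdorff convergence of the boundaries.

\begin{proposition}\label{p4.1}
For every $s\in(0,L)$, there are an admissible map $\tilde u$, a compact set $T\subset\N_{\delta/2}(I)$ and a number $\zeta>0$ with the following property. If $v:T\rightarrow Z$ satisfies $\sup_T\|v-\tilde u\|\leq\zeta$, and $U\subset X$ is an open set with $B_\delta(a)\subset U$ and $B_\delta(b)\cap U=\emptyset$, then
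$$
\Lip(v,T\cap\partial U)>s.
$$
\end{proposition}

\begin{proof}
Take $\tilde u$, $d_0$ and $\gamma$ from Lemma \ref{l4.3}, and let $T:=\gamma(Q)$. If no $\zeta$ works, there are maps $v_j$ converging uniformly to $\tilde u$ on $T$, and sets $U_j$ as in the statement, with $\Lip(v_j,T\cap\partial U_j)\leq s$.

The compact sets $F_j:=Q\cap\gamma^{-1}(\partial U_j)$ meet every path in $Q$ from $(0,0)$ to $\Sigma$, and they avoid a fixed neighborhood of $(0,0)$. A subsequence converges in the Hausdorff distance to a compact set $F$, which inherits both properties. In the limit, $\Lip(\tilde u,\gamma(F))\leq s$. This contradicts Lemma \ref{l4.4} and \eqref{4.2}.
\end{proof}

\section{The problem in normed spaces}\label{S5}

We apply Proposition \ref{p4.1} to a dense set of segments. If $X$ is not separable, many of them have to be treated at the same time, which requires them to be far apart.

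\begin{lemma}\label{l5.1}
In any non-trivial normed space $X$ there are families $\I_k$, $k\geq1$, of non-degenerate oriented segments such that
\begin{itemize}
\item[(1)] distinct members of $\I_k$ are at distance at least $1/k$;
\item[(2)] each member of $\bigcup_k\I_k$ belongs to infinitely many $\I_k$;
\item[(3)] the pairs of endpoints of these segments are dense in $X\times X$.
\end{itemize}
\end{lemma}

\begin{proof}
If $X$ is separable, list a countable dense set of segments, repeating each one infinitely often, and let $\I_k$ consist of the $k$-th term.

Otherwise, let $A$ be a dense subset of $X$ of the least possible cardinality $\kappa$. Enumerate as $(a_\alpha,b_\alpha,n_\alpha)$, $\alpha<\kappa$, the triples with $a_\alpha\neq b_\alpha$ in $A$ and $n_\alpha$ a positive integer. We define segments $I_\alpha$ by transfinite recursion. Let $X_\alpha$ be the closed span of $a_\alpha$, $b_\alpha$ and the previous segments. It has a dense subset of cardinality less than $\kappa$, so there is $y_\alpha\notin X_\alpha$ with $\|y_\alpha\|<1/n_\alpha$. Put $I_\alpha:=y_\alpha+[a_\alpha,b_\alpha]$. Its distance to each previous segment is at least $\dist(y_\alpha,X_\alpha)>0$. The families
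$$
\I_k:=\{I_\alpha\,|\,\dist(y_\alpha,X_\alpha)\geq1/k\}
$$
have the required properties.
\end{proof}

\begin{theorem}\label{t5.1}
Let $X$ be a normed space and $Z$ a Banach space, both of dimension at least two. Let $W\subset X$ be open and connected, and let $u_0:\overline W\rightarrow Z$ be $L$-Lipschitz, with $\ell_{u_0}<L$ at each point of $W$. Then there is an $L$-Lipschitz map $u:\overline W\rightarrow Z$, equal to $u_0$ on $\partial W$, such that
$$
\Lip(u,\partial U)=L
$$
for every non-empty open set $U\subset W$ that is not dense in $W$.
\end{theorem}

\begin{proof}
Discard from the families $\I_k$ the segments not contained in $W$, and put $s_k:=(1-2^{-k})L$. We construct $L$-Lipschitz maps $u_k$ on $\overline W$, equal to $u_0$ on $\partial W$, with $\ell_{u_k}<L$ in $W$. With them we construct, for $I\in\I_k$, numbers $\zeta_{k,I}>0$ and compact sets $T_{k,I}$ within distance $20^{-k}$ of $I$.

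Suppose this has been done up to $k-1$, and let $I\in\I_k$. For each $j<k$, the sets $T_{j,J}$, $J\in\I_j$, are at mutual distance at least $9/(10j)$. The $20^{-k}$-neighborhood of $I$ is covered by finitely many balls of radius $1/(10k)$, so it meets only finitely many of them. We can therefore choose $\delta=\delta_{k,I}\in(0,20^{-k})$ such that
$$
\N_\delta(I)\subset W,\qquad\Lip(u_{k-1},\N_\delta(I))<L,
$$
and
\begin{equation}\label{5.1}
\delta\leq2^{-k}\zeta_{j,J}\quad\textrm{whenever } j<k \textrm{ and } T_{j,J}\cap\N_\delta(I)\neq\emptyset.
\end{equation}
For the second condition we used the compactness of $I$ and the upper semicontinuity of the slope.

Proposition \ref{p4.1}, applied to $u_{k-1}$ with this $\delta$ and with $s=s_k$, gives $T_{k,I}$, $\zeta_{k,I}$ and an admissible map. We let $u_k$ be that map in $\N_{\delta_{k,I}}(I)$, for each $I\in\I_k$, and $u_k:=u_{k-1}$ elsewhere. These neighborhoods are uniformly separated, so $u_k$ is continuous and $\ell_{u_k}<L$ in $W$. It is $L$-Lipschitz by Lemma \ref{l2.1}(1).

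Since $\sup\|u_k-u_{k-1}\|\leq20^{-k}$, the sequence converges uniformly to an $L$-Lipschitz map $u$, equal to $u_0$ on $\partial W$. By \eqref{5.1},
\begin{equation}\label{5.2}
\|u-u_k\|\leq\zeta_{k,I}\quad\textrm{on } T_{k,I}.
\end{equation}

Let $U$ be as in the statement. The set $W\cap\overline U$ is non-empty, relatively closed and different from $W$, so it is not open. Hence some ball contained in $W$ meets both $U$ and the complement of $\overline U$. By Lemma \ref{l5.1}, there is a segment $I=[a,b]\subset W$, with $a\in U$ and $b\notin\overline U$, that belongs to infinitely many $\I_k$. For such $k$, if large enough, the ball of radius $\delta_{k,I}$ around $a$ lies in $U$, and the one around $b$ is disjoint from $U$. Then \eqref{5.2} and Proposition \ref{p4.1} give $\Lip(u,\partial U)>s_k$. It remains to let $k\rightarrow\infty$.
\end{proof}

\begin{theorem}\label{t5.2}
Let $X$ be a normed space, $Z$ a Banach space and $K\geq1$. Assume that, for each component $W$ of $X\setminus Y$, the map $f|_{\partial W}$ extends to $\overline W$ with Lipschitz constant at most $K\Lip(f,\partial W)$. Then $(P_{(1+\eps)K})$ has a solution $u$, for every $\eps>0$.

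If both spaces have dimension at least two, one can also require that $\Lip(u,U)=\Lip(u,\partial U)$ for every open set $U$ with $\overline U\cap Y=\emptyset$.
\end{theorem}

\begin{proof}
If $\dim Z\leq1$, the pair has the $1$-extension property and Theorem \ref{t3.1} applies. If $\dim X=1$, take $u$ affine in the bounded components of $X\setminus Y$ and constant in the unbounded ones.

Suppose that both dimensions are at least two. For each component $W$, put
$$
L_W:=(1+\eps)K\Lip(f,\partial W).
$$
If $L_W=0$, let $u$ be constant on $\overline W$. Otherwise define $u$ on $\overline W$ by applying Theorem \ref{t5.1} to the given extension, with $L=L_W$. By Lemma \ref{l2.1}(3), these maps and $f$ form an extension of $f$.

Let $U\subset X\setminus Y$ be open, and let $W$ be a component meeting $U$. If $U\cap W$ is not dense in $W$, then
$$
L_W=\Lip(u,\partial(U\cap W))\leq\Lip(u,\partial U).
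$$
If it is dense, then $\partial W\subset\partial U$, and so $L_W\leq(1+\eps)K\Lip(u,\partial U)$. The second case cannot occur when $\overline U\cap Y=\emptyset$, because $\emptyset\neq\partial W\subset Y$. Since $S(u,U)$ is at most the supremum of these numbers $L_W$, both assertions follow from Lemma \ref{l2.1}(1).
\end{proof}

\section{The limiting case $\eps=0$}\label{S6}

When both methods are available, the factor $1+\eps$ can be removed. We first minimize the volume of the region in which an extension might still be improved, and then apply Theorem \ref{t5.1} in that region.

\begin{theorem}\label{t6.1}
Let $X$ be a separable normed space and let $Z$ be a Banach space that admits limits, both of dimension at least two. Then Theorem \ref{t3.1} holds with $\eps=0$. In particular, \eqref{P} is solvable for all data if and only if $(X,Z)$ has the $K$-extension property.
\end{theorem}

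\begin{proof}
Call a connected open set $U\subset X\setminus Y$ \textit{improvable} for an extension $u$ if $\Lip(v,U)<\Lip(u,U)$ for some continuous $v$ that agrees with $u$ outside $U$. If this inequality holds for a disconnected $U$, then $S(u,U)>\Lip(v,U)$ by Lemma \ref{l2.1}(1), and one of the components of $U$ is improvable. So it is enough to find an extension with no improvable sets.

\medskip

\textsc{Step 1.} For an open set $G\subset X\setminus Y$ and an extension $u$, let $\K(G,u)$ be the set of maps $u'$ that agree with $u$ outside $G$ and satisfy
$$
\Lip(u',\overline W)\leq\Lip(u,\overline W)\quad\textrm{for each component } W \textrm{ of } G.
$$
By Lemma \ref{l2.1}(3), they are extensions with $\Lip(u',X)\leq\Lip(u,X)$. Write $(G',u')\preceq(G,u)$ if $G'\subset G$ and $u'\in\K(G,u)$. In that case
\begin{equation}\label{6.1}
\K(G',u')\subset\K(G,u')\subset\K(G,u).
\end{equation}
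Indeed, let $u''\in\K(G',u')$ and let $W$ be a component of $G$. Then $S(u'',G'\cap W)\leq\Lip(u',\overline W)$, and $u''=u'$ in the rest of $\overline W$. Parts (2) and (1) of Lemma \ref{l2.1} give $\Lip(u'',\overline W)\leq\Lip(u',\overline W)$. This proves \eqref{6.1}, and shows that $\preceq$ is transitive.

Call $(G,u)$ \textit{good} if $G$ contains every set that is improvable for some member of $\K(G,u)$. Any pair with $G=X\setminus Y$ is good.

\medskip

\textsc{Step 2.} Let $(O_j)$ be a countable base of $X$, and define
$$
\vol(G):=\sum_{O_j\subset G}2^{-j},
$$
which is strictly increasing on open sets. Starting from a good pair $(G_1,u_1)$, choose good pairs $(G_{k+1},u_{k+1})\preceq(G_k,u_k)$ such that $\vol(G_{k+1})$ is within $1/k$ of the infimum over all such pairs.

Let $G$ be the interior of $\bigcap_kG_k$, and let $u$ be a limit of $(u_k)$. By \eqref{6.1} and Lemma \ref{l2.2}, $(G,u)\preceq(G_k,u_k)$ for all $k$. Since improvable sets are open, $(G,u)$ is good. Any good pair $(G',u')\preceq(G,u)$ satisfies
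$$
\vol(G')\geq\vol(G_{k+1})-\frac1k\geq\vol(G)-\frac1k
$$
for all $k$, and therefore $G'=G$.

\medskip

\textsc{Step 3.} For a component $W$ of $G$, let $L_W$ be the least Lipschitz constant of a map on $\overline W$ that agrees with $u$ on $\partial W$. The set $\mathcal M_W$ of maps attaining it is not empty, by Lemma \ref{l2.2}. Consider the open set
$$
W':=\{x\in W\,|\,\ell_v(x)<L_W\textrm{ for some } v\in\mathcal M_W\}.
$$
Let $G'$ be the union of the sets $W'$, and let $u'$ be obtained from $u$ by inserting a member of $\mathcal M_W$ in each $W$. Then $(G',u')\preceq(G,u)$.

This pair is good. Indeed, let $U$ be improvable for $u''\in\K(G',u')$, with competitor $v$. By \eqref{6.1}, $U$ lies in a component $W$ of $G$, and $u''|_{\overline W}\in\mathcal M_W$. Hence $\Lip(v,U)<L_W$, and $v|_{\overline W}\in\mathcal M_W$ by Lemma \ref{l2.1}. It follows that $U\subset W'$. Step 2 now gives $W'=W$ for every $W$.

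\medskip

\textsc{Step 4.} We average minimizers, as is done for stretch loci in \cite{GK17}. By separability, there are $v_j\in\mathcal M_W$, $j\geq1$, such that the open sets $\{\ell_{v_j}<L_W\}$ cover $W$. The map $\sum_j2^{-j}v_j$ belongs to $\mathcal M_W$ and has slope less than $L_W$ at each point of $W$. Apply Theorem \ref{t5.1} to it, for each $W$, and insert the results in $u$. This gives an extension $\tilde u\in\K(G,u)$.

Suppose $U$ is improvable for $\tilde u$, with competitor $v$. Then $U$ lies in some $W$, and $\Lip(v,U)<L_W$. If $U$ is not dense in $W$, this contradicts $\Lip(v,\partial U)=L_W$. If $U$ is dense in $W$, then $\Lip(v,\overline W)<L_W$, which contradicts the definition of $L_W$.

The assertion about \eqref{P} follows as in the proof of Theorem \ref{t3.1}. The necessity of the $K$-extension property was noted in the introduction.
\end{proof}

\section{The classical extension theorems}\label{S7}

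We close with the consequences for some well-known extension theorems, which we first recall. Let $E$ be a subset of a metric space $X$, and let $C$ denote an absolute constant. Every Lipschitz map from $E$ into $Z$ extends to $X$, with the loss of a factor $K_0$, in each of the following cases:
\begin{itemize}
\item[(a)] $X=L_p$, $Z=L_q$, $1<q\leq2\leq p<\infty$, and $K_0=C\sqrt{(p-1)/(q-1)}$ (see \cite{B92, NPSS06});
\item[(b)] $X$ is a normed space of dimension $n$, $Z$ is a Banach space, and $K_0=Cn$ (see \cite{JLS86});
\item[(c)] $Z$ is the space of continuous functions on a compact metric space, and $K_0=2$ (see \cite{K07}, which improves \cite{L64});
\item[(d)] $E$ lies in a subset of $X$ with doubling constant at most $\lambda$, where $\lambda\geq2$, $Z$ is a Banach space, and $K_0=C\log\lambda$ (see \cite{LN05});
\item[(e)] $E$ has at most $N$ points, $N\geq3$, $Z$ is a Banach space, and $K_0=C\log N/\log\log N$ (see \cite{LN05});
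\item[(f)] $X=L_p$, $1<p<2$, $E$ has at most $N$ points, $N\geq2$, $Z$ is a Hilbert space, and $K_0=C_p(\log N)^{1/p-1/2}$ (see \cite{MP84});
\item[(g)] $Z$ is a normed space of dimension $n$, and $K_0=\sqrt n$ (embed $Z$ in $\ell_\infty$, extend each coordinate, and use the projection of norm at most $\sqrt n$ given by \cite{KS71});
\item[(h)] $Z$ is a Hadamard manifold that is homogeneous or has pinched negative curvature, and $K_0$ depends only on $Z$ (see \cite{LPS00}).
\end{itemize}

\begin{corollary}\label{c7.1}
Let $\eps>0$, and let the above conditions on $E$ be imposed on $Y$. Problem $(P_{(1+\eps)K_0})$ has a solution for every Lipschitz map $f$
\begin{itemize}
\item[(1)] in cases \textup{(a)--(f)}, if $X$ is a normed space;
\item[(2)] in cases \textup{(g)} and \textup{(h)}, if $X$ is any length space;
\item[(3)] in case \textup{(d)}, if $X$ is a length space with doubling constant at most $\lambda$ and $Z$ is a dual Banach space.
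\end{itemize}
\end{corollary}

\begin{proof}
The conditions on $Y$ pass to its subsets $\partial W$, so (1) follows from Theorem \ref{t5.2}. In (2) and (3), the pair has the $K_0$-extension property and $Z$ admits limits, so Theorem \ref{t3.1} applies.
\end{proof}

The extension theorem of Johnson and Lindenstrauss \cite{JL84} also has an absolutely minimal version in every length space. We use their lemma in the following form: if $A\subset\R^m$ has at most $N$ points and $C\log N\leq k\leq m$, there is an orthogonal projection $\Pi$ of rank $k$ such that $\sqrt{m/k}\,\Pi$ changes distances in $A$ by a factor between $1/2$ and $2$.

\begin{theorem}\label{t7.1}
If $X$ is a length space, $Z$ is a Hilbert space and $Y$ has $N\geq2$ points, then \eqref{P} has a solution with $K=C\sqrt{\log N}$.
\end{theorem}

\begin{proof}
Put $A:=f(Y)$ and $k:=\lceil C\log N\rceil$. It is enough to find a set $Z_0$, with $A\subset Z_0\subset Z$, that is bi-Lipschitz equivalent, with absolute constants, to a Euclidean space of dimension at most $2k$. Such a set is proper, and extending each coordinate shows that $(X,Z_0)$ has the $C\sqrt k$-extension property. Theorem \ref{t3.1} then applies with target $Z_0$.

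Passing to the span of $A$, we may assume that $Z=\R^m$, and also that $m>2k$. The lemma, with rank $m-k$, shows that in suitable coordinates $A$ is the graph of a $3$-Lipschitz map $g:A'\rightarrow\R^k$, with $A'\subset\R^{m-k}$. The lemma, with rank $k$, gives a $2$-Lipschitz injection $\phi:A'\rightarrow\R^k$ with a $2$-Lipschitz inverse $\psi$. By Kirszbraun's theorem \cite{K34}, the maps $g$, $\phi$ and $\psi$ extend to the corresponding Euclidean spaces with the same constants.

Following \cite{MMMR18}, define
$$
\Psi:\R^k\rightarrow\R^{m-k}\times\R^k,\qquad\Psi(z):=\big(\psi(z),\,z-\phi(\psi(z))\big).
$$
This map is Lipschitz, it has the Lipschitz left inverse $(y,z)\mapsto z+\phi(y)$, and its image contains $A'\times\{0\}$. We take for $Z_0$ the image of $\Psi(\R^k)$ under the bi-Lipschitz map $(y,z)\mapsto(y,z+g(y))$.
\end{proof}

\end{document}
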